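\documentclass[12pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\bA}{\mathbf A}\newcommand{\bB}{\mathbf B}\newcommand{\bD}{\mathbf D}
\newcommand{\bE}{\mathbf E}\newcommand{\bF}{\mathbf F}\newcommand{\bG}{\mathbf G}
\newcommand{\bH}{\mathbf H}\newcommand{\bI}{\mathbf I}\newcommand{\bM}{\mathbf M}
\newcommand{\bN}{\mathbf N}\newcommand{\bP}{\mathbf P}\newcommand{\bQ}{\mathbf Q}
\newcommand{\bR}{\mathbf R}\newcommand{\bT}{\mathbf T}\newcommand{\bU}{\mathbf U}
\newcommand{\bW}{\mathbf W}\newcommand{\bX}{\mathbf X}
\newcommand{\bS}{\boldsymbol\Sigma}\newcommand{\bO}{\boldsymbol\Omega}
\newcommand{\bGa}{\boldsymbol\Gamma}\newcommand{\bDe}{\boldsymbol\Delta}
\newcommand{\bal}{\boldsymbol\alpha}
\newcommand{\ba}{\mathbf a}\newcommand{\bb}{\mathbf b}\newcommand{\bd}{\mathbf d}
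\newcommand{\be}{\mathbf e}\newcommand{\bs}{\mathbf s}\newcommand{\bt}{\mathbf t}
\newcommand{\bu}{\mathbf u}\newcommand{\bv}{\mathbf v}\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}\newcommand{\bz}{\mathbf z}
\newcommand{\bo}{\mathbf 0}\newcommand{\one}{\mathbf 1}
\newcommand{\cS}{\mathcal S}\newcommand{\cA}{\mathcal A}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Optimal Signaling for Carbon Copying over Gaussian MIMO Channels with Any Number of Receivers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Broadcasting of a common message and private messages over a Gaussian MIMO channel is considered when each receiver has its own additive interference, known non-causally to the transmitter. The capacity region is determined for any number of receivers and antennas and at any SNR when the interferences are i.i.d. or equicorrelated across the receivers. For one antenna and a common message alone, the capacity had been known to within 2.25 bits. Closed forms are given for one antenna and, above a finite power threshold, for several antennas. Under general correlation, a part of the boundary is found for equal interference powers, and the whole region is found under explicit weak- and strong-interference conditions. The rank of the optimal private-layer covariance is bounded, and the region is shown to be computable by convex optimization.
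\end{abstract}

\section{Introduction}

Precoding against known interference is a basic tool in multi-antenna downlinks and in information embedding. Building on the work of Gel'fand and Pinsker \cite{GP}, Costa \cite{Costa} showed that Gaussian interference known non-causally to the transmitter causes no loss of capacity. This remains true for a Gaussian broadcast channel with private messages \cite{GP84,SS}. It fails for a common message, since one codeword cannot be matched to several different interferences at once. Khisti, Erez, Lapidoth and Wornell \cite{KELW} called this problem carbon copying onto dirty paper. It also describes precoding for one receiver when the interference is only known to belong to a list.

For two single-antenna receivers with i.i.d. interferences, \cite{KELW} gives a superposition scheme and upper bounds that meet it as the signal or interference power tends to infinity. It also gives an upper bound for more receivers. General inner bounds appear in \cite{SS,PS,NEC}. Rini and Shamai \cite{RS} determined the capacity to within 1 bit for two receivers and to within 2.25 bits for any number of receivers, and obtained constant gaps for equicorrelated interferences as well. Private messages are difficult to add because the channel is not degraded; see the discussion in \cite{RS}. To our knowledge, the exact capacity for an arbitrary number of receivers has remained open, even with one antenna and no private messages.

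Theorem \ref{thm:main} settles this problem. It gives the capacity region, with common and private messages, for i.i.d. or equicorrelated interferences and any number of receivers and antennas. Two layers suffice. A common layer is precoded against the average interference, and a private layer serves one receiver at a time. This extends the two-receiver scheme of \cite{KELW}, and the main new element is the converse. Corollaries \ref{cor:scalar} and \ref{cor:mimo} give closed forms. Theorem \ref{thm:general} and Corollaries \ref{cor:weak}--\ref{cor:high} treat general correlation between the receivers.

The best split between the two layers maximizes a weighted difference of log-determinants. Loyka and Charalambous \cite{LC} studied the unweighted difference for the MIMO wiretap channel. They showed that the difference of the two channel matrices becomes positive once the KKT multiplier is added, deduced that optimal signaling uses only positive directions of this difference, and identified a hidden convexity. Propositions \ref{prop:kkt}--\ref{prop:convex} carry this analysis over to carbon copying. Here the positivity also yields a converse: it guarantees that a certain Gaussian component can be split off the interference and noise and revealed to the receivers. The remaining channel has proportional covariances, and the Brascamp--Lieb inequality is tight for it (Lemma \ref{lem:entropy}).

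Building a better channel from KKT multipliers is the enhancement method of Weingarten, Steinberg and Shamai \cite{WSS}. Correlating the receiver noises and reducing the interference are devices already used in \cite{KELW,RS}.

\section{Gaussian MIMO Carbon Copy Channel Model}

There are $L\ge2$ receivers with $m$ antennas each. Receiver $k$ observes
\begin{equation}
\by_k=\bH\bx+\bs_k+\bz_k,\qquad k=1,\dots,L,
\end{equation}
where $\bH$ is a fixed real matrix known to all terminals and $\bz_k\sim\mathcal N(\bo,\bI)$ is noise. The interferences are zero-mean and jointly Gaussian, with
\begin{equation}
E\{\bs_j\bs_k^T\}=\Omega_{jk}\bQ,\qquad \bO\ge\bo,\quad\bQ\ge\bo .
\end{equation}
For $m=1$ this allows every covariance. Interference and noise are independent of each other and i.i.d. in time. Matrix inequalities refer to the positive semi-definite order, $|\cdot|$ is the determinant, $\bH^\dagger$ is the pseudo-inverse, and $\one$ is the all-one vector. Rates are in nats unless stated otherwise.

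The messages $w_0,\dots,w_L$ are uniform, mutually independent, and independent of the interference and noise. Their rates are $R_0,\dots,R_L$, and receiver $k$ decodes $(w_0,w_k)$. The encoder, which may be randomized, knows the messages and all interference sequences and obeys $\sum_{i=1}^nE\|\bx(i)\|^2\le nP$, where $P>0$. The capacity region is the closure of the set of rate tuples attainable with vanishing average error probability. We write $R_p=R_1+\dots+R_L$. The multicast capacity $C$ is the largest $R_0$ in the region.

The interferences are called \emph{equicorrelated} if
\begin{equation}
\label{eq:equi}
\bO=(1-\rho)\bI+\rho\one\one^T,\qquad -1/(L-1)\le\rho<1 .
\end{equation}
The i.i.d. model of \cite{KELW} is $\rho=0$.

We next define the signal against which the common layer is precoded. Fix a probability vector $\bal$ that maximizes $\sum_k\alpha_k\Omega_{kk}-\bal^T\bO\bal$. Let $g$ be the maximum and $\cA=\{k:\alpha_k>0\}$. We assume $g>0$, since otherwise all interferences coincide. Set
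\begin{equation}
\ba=\sum_k\alpha_k\bs_k,\quad \bd_k=\bs_k-\ba,\quad \bG=g\bQ,\quad
\bGa=(\bI-\one\bal^T)\bO(\bI-\bal\one^T).
\end{equation}
Then $E\{\bd_j\bd_k^T\}=\Gamma_{jk}\bQ$ and $\bGa\bal=\bo$. By optimality of $\bal$, the derivative $\Omega_{kk}-2(\bO\bal)_k$ takes its largest value at every $k\in\cA$. It differs from $\Gamma_{kk}$ by a constant, and $\sum_k\alpha_k\Gamma_{kk}=g$. Hence
\begin{equation}
\label{eq:radius}
\Gamma_{kk}\le g\ \text{ for all }k,\qquad \Gamma_{kk}=g\ \text{ for }k\in\cA .
\end{equation}
Thus $\ba$ is the center of the smallest mean-square ball containing all interferences. With $\bD=\diag(\bal)$, define
\begin{equation}
\gamma=\lambda_{\max}(\bD^{1/2}\bGa\bD^{1/2}),\qquad \lambda_0=\frac{\gamma}{g+\gamma}.
\end{equation}
The matrix here has trace $g$, so $0<\lambda_0\le1/2$. Under \eqref{eq:equi}, $\bal$ is uniform, $\bGa=(1-\rho)(\bI-\one\one^T/L)$, and
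\begin{equation}
\label{eq:equipar}
\bG=(1-1/L)(1-\rho)\bQ,\qquad \lambda_0=1/L .
\end{equation}

Let $\cS=\{\bH\bR\bH^T:\bR\ge\bo,\ \tr\bR\le P\}$. A pair $(\bS,\bB)$ is \emph{feasible} if $\bS\in\cS$ and $\bo\le\bB\le\bS$. Here $\bS$ is the received signal covariance and $\bB$ is the part assigned to the private layer. Define the layer rates
\begin{equation}
C_c(\bS,\bB)=\frac12\ln\frac{|\bI+\bG+\bS|}{|\bI+\bG+\bB|},\qquad C_p(\bB)=\frac12\ln|\bI+\bB|,
\end{equation}
and, for $0\le\lambda\le1$,
\begin{equation}
\label{eq:psi}
\Psi(\lambda)=\max_{(\bS,\bB)\ \mathrm{feasible}}\ C_c(\bS,\bB)+\lambda C_p(\bB).
\end{equation}
The objective in \eqref{eq:psi} is in general not concave in $\bB$.

\section{Capacity Region and Closed-Form Solutions}

We begin with equicorrelated interferences, for which the solution is complete.

\begin{thm}
\label{thm:main}
Under \eqref{eq:equi}, for all $L$, $\bH$, $\bQ$ and $P$, the capacity region consists of the non-negative tuples that satisfy
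\begin{equation}
\label{eq:region}
\begin{aligned}
R_0+R_p&\le C_c(\bS,\bB)+C_p(\bB),\\
R_0+R_p/L&\le C_c(\bS,\bB)+C_p(\bB)/L
\end{aligned}
\end{equation}
for some feasible $(\bS,\bB)$, with $\bG$ as in \eqref{eq:equipar}. In particular, $C=\Psi(1/L)$.
\end{thm}
\begin{proof}
See Appendix.
\end{proof}

The factor $1/L$ arises because common data sent in the private layer must be repeated for every receiver. For $L\ge3$ one could add layers addressed to intermediate subsets of the receivers, or use lattices to align several interferences. Theorem \ref{thm:main} shows that neither enlarges the region. No convex hull is needed in \eqref{eq:region}.

\begin{cor}
\label{cor:scalar}
Let $m=1$, $\bH=1$ and $q=(1-\rho)Q$ in Theorem \ref{thm:main}. Then
\begin{equation}
\label{eq:scalar}
C=\begin{cases}
\dfrac12\ln\Big(1+\dfrac{P}{1+(1-1/L)q}\Big), & q\le L,\\[2mm]
\dfrac12\ln\dfrac{1+P+(1-1/L)q}{q}+\dfrac1{2L}\ln\dfrac qL, & L\le q\le L(1+P),\\[2mm]
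\dfrac1{2L}\ln(1+P), & q\ge L(1+P).
\end{cases}
\end{equation}
\end{cor}
\begin{proof}
The objective of \eqref{eq:psi} increases with $\Sigma$, so $\Sigma=P$. At $\lambda=1/L$, its derivative in $B$ has the sign of $q/L-1-B$. The optimal $B$ is therefore the point of $[0,P]$ closest to $q/L-1$.
\end{proof}

For $L=2$ and $\rho=0$, \eqref{eq:scalar} is the achievable rate of \cite{KELW}. For $L=3$, $\rho=0$ and $P=Q=10$, it gives $C\approx0.70$ bit. At this point the scheme of \cite{RS} achieves about $0.63$ bit and the upper bound of \cite{KELW} is about $1.3$ bits.

With several antennas, $\bH\bH^T$ and $\bQ$ need not commute, so the channel does not separate into parallel sub-channels. A closed form is nevertheless available above a finite power threshold. Below, $(\cdot)_+$ replaces negative eigenvalues by zero.

\begin{cor}
\label{cor:mimo}
In Theorem \ref{thm:main}, let $\bW=\bH\bH^T>\bo$, and set
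\begin{equation}
\bB^*=\Big(\frac{1-\rho}{L}\bQ-\bI\Big)_+,\quad
\bS^*=\nu\bW-\bI-\bG,\quad
\nu=\frac{P+\tr[\bW^{-1}(\bI+\bG)]}{m}.
\end{equation}
This pair attains $C$ whenever $P\ge P_0$, where
\begin{equation}
P_0=m\lambda_{\max}\big(\bW^{-1}(\bI+\bG+\bB^*)\big)-\tr[\bW^{-1}(\bI+\bG)].
\end{equation}
In that case, with $q_1,\dots,q_m$ the eigenvalues of $(1-\rho)\bQ$,
\begin{equation}
\label{eq:mimo}
C=\frac12\ln|\nu\bW|-\frac12\sum_{i:\,q_i\le L}\ln\Big(1+\frac{L-1}{L}q_i\Big)
-\frac12\sum_{i:\,q_i>L}\Big(\ln q_i-\frac1L\ln\frac{q_i}{L}\Big).
\end{equation}
\end{cor}
\begin{proof}
See Appendix.
\end{proof}

The total covariance $\bS^*$ is obtained by water-filling against the noise $\bI+\bG$. The private covariance $\bB^*$ depends on neither $\bH$ nor $P$, so all power above the threshold goes to the common layer. As an example, take $L=3$, $\rho=0$ and
\begin{equation}
\bH=\begin{bmatrix}1&1\\0&1\end{bmatrix},\qquad
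\bQ=\begin{bmatrix}12&0\\0&1.5\end{bmatrix}.
\end{equation}
Then $\bB^*=\diag(3,0)$ and $P_0\approx15.6$, or about 12 dB. Above this power, $C\approx\ln\frac{P+13}{2}-1.358$.

We now allow general correlation between the receivers.

\begin{thm}
\label{thm:general}
Suppose that $\Omega_{kk}$ is the same for all $k\in\cA$, as is the case when all interferences have equal power. For every $\lambda\in[\lambda_0,1]$, the maximum of $R_0+\lambda R_p$ over the capacity region is $\Psi(\lambda)$.
\end{thm}
\begin{proof}
See Appendix.
\end{proof}

The range of weights always contains $[1/2,1]$, whatever $L$ and the correlations are. The next two corollaries give the whole region for weak and for strong interference.

\begin{cor}
\label{cor:weak}
Under the hypothesis of Theorem \ref{thm:general}, let $\gamma\bQ\le\bI$. Then the capacity region is given by \eqref{eq:region} with $\bG=g\bQ$, and
\begin{equation}
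\label{eq:weak}
C=\max_{\bS\in\cS}\frac12\ln\frac{|\bI+\bG+\bS|}{|\bI+\bG|}.
\end{equation}
\end{cor}
\begin{proof}
See Appendix.
\end{proof}

For multicasting it is then optimal to precode against $\ba$ and treat the rest as noise. If $\bO$ has unit diagonal, then $\gamma\le g\le1$. The corollary therefore covers all correlations and all $L$ as soon as $\bQ\le\bI$.

\begin{cor}
\label{cor:strong}
Let $\bS_0$ maximize $\frac12\ln|\bI+\bS|$ over $\cS$, and let $C_0$ be the maximum. Suppose that, for some $\omega>0$,
\begin{equation}
\label{eq:strong}
\bO\ge\omega(\bI-\one\one^T/L),\qquad \omega\bQ\ge L(\bI+\bS_0).
\end{equation}
Then the capacity region is $LR_0+R_p\le C_0$. The interference powers need not be equal.
\end{cor}
\begin{proof}
See Appendix.
\end{proof}

Optimality of time sharing in the limit of infinite interference was conjectured in \cite{SS} and proved in \cite{KELW}. Corollary \ref{cor:strong} makes it exact at finite interference. By \eqref{eq:scalar}, its threshold cannot be lowered in the scalar i.i.d. case.

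At high SNR, the equal-power hypothesis of Theorem \ref{thm:general} can be dropped at a vanishing cost.

\begin{cor}
\label{cor:high}
Let $\bH$ have full row rank, let $\bO$ be arbitrary, and put $P_a=E\|\bH^\dagger\ba\|^2$. For $\lambda\in[\lambda_0,1]$, the maximum over the capacity region satisfies
\begin{equation}
0\le\max(R_0+\lambda R_p)-\Psi(\lambda)\le2m\ln\big(1+\sqrt{P_a/P}\big).
\end{equation}
\end{cor}
\begin{proof}
See Appendix.
\end{proof}

\section{Optimality Conditions and Properties}

This section concerns the matrix problem \eqref{eq:psi}. Its results do not rely on the coding theorems above and are used to prove them.

Fix $0<\lambda<1$. A pair of symmetric matrices $(\bN,\bF)$ is called \emph{admissible for} $\bG$ if
\begin{equation}
\label{eq:adm}
\bo<\bN\le\bI,\qquad \bF>\bo,\qquad \bN+(1-\lambda)\bF\le\bI+\bG .
\end{equation}
It describes a better channel, with noise covariance $\bN$ and residual interference covariance $(1-\lambda)\bF$. Define
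\begin{equation}
\label{eq:U}
U_\lambda(\bN,\bF)=\max_{\bS'\in\cS}\frac12\ln|\bS'+\bN+(1-\lambda)\bF|-\frac{1-\lambda}2\ln|\bF|-\frac\lambda2\ln|\bN/\lambda| .
\end{equation}
The KKT conditions for \eqref{eq:psi} at a feasible pair $(\bS,\bB)$ require matrices $\bM_1,\bM_2\ge\bo$ such that
\begin{align}
&\lambda(\bI+\bB)^{-1}-(\bI+\bG+\bB)^{-1}+\bM_1=\bM_2,\label{eq:kkt1}\\
&\bM_1\bB=\bo,\qquad \bM_2(\bS-\bB)=\bo,\label{eq:kkt2}\\
&\tr\big[\big((\bI+\bG+\bS)^{-1}+\bM_2\big)(\bS'-\bS)\big]\le0\quad\text{for all }\bS'\in\cS.\label{eq:kkt3}
\end{align}

\begin{prop}
\label{prop:kkt}
If $\bH$ has full row rank, every optimal pair in \eqref{eq:psi} satisfies \eqref{eq:kkt1}--\eqref{eq:kkt3}. Conversely, a feasible pair satisfying these conditions is globally optimal. In that case
\begin{equation}
\label{eq:NF}
\bN=(\bI+\bM_1/\lambda)^{-1},\qquad \bF=(\bN+\bB)/\lambda
\end{equation}
are admissible for $\bG$, and $U_\lambda(\bN,\bF)=\Psi(\lambda)$.
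\end{prop}
\begin{proof}
See Appendix.
\end{proof}

The left-hand side of \eqref{eq:kkt1} is a difference of two channel matrices plus a multiplier. Its positivity is the counterpart of $\bW_1-\bW_2+\bM>\bo$ in \cite{LC}, and it is exactly what gives the last condition in \eqref{eq:adm}. The next statement is the counterpart of the positive-direction condition and rank bound of \cite[Prop.~3, Cor.~3]{LC}.

\begin{prop}
\label{prop:rank}
Let $\bH$ be arbitrary, $0<\lambda<1$, and let $(\bS,\bB)$ be optimal in \eqref{eq:psi}. Then $\lambda\bG-(1-\lambda)\bI$ is positive definite on the range of $\bB$. Consequently, the rank of $\bB$ is at most the number of eigenvalues of $\bG$ that exceed $(1-\lambda)/\lambda$.
\end{prop}
\begin{proof}
Assume $\bB\ne\bo$. Let the columns of $\bU$ be an orthonormal basis of its range, and put $\tilde\bB=\bU^T\bB\bU>\bo$ and $\tilde\bG=\bU^T\bG\bU$. For $\bv$ in this range and small $\epsilon>0$, the pair $(\bS,\bB-\epsilon\bv\bv^T)$ is feasible. Differentiating in $\epsilon$ gives the first inequality in
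\begin{equation}
\lambda(\bI+\tilde\bB)^{-1}\ge\bU^T(\bI+\bG+\bB)^{-1}\bU\ge(\bI+\tilde\bG+\tilde\bB)^{-1}.
\end{equation}
The second follows from the block inversion formula. Inverting yields $\lambda\tilde\bG-(1-\lambda)\bI\ge(1-\lambda)\tilde\bB>\bo$. The rank bound follows from the Courant--Fischer theorem.
\end{proof}

For multicasting with i.i.d. interferences, the private layer thus has at most as many streams as $\bQ$ has eigenvalues above $L$. This holds for every $\bH$ and $P$, and Corollary \ref{cor:mimo} shows that the bound is attained.

Finally, \eqref{eq:psi} becomes convex after a change of variable. The determinant identity used is the one behind \cite[Prop.~4]{LC}.

\begin{prop}
\label{prop:convex}
Put $\bE=(\bI+\bG+\bB)^{-1}$. Feasible pairs $(\bS,\bB)$ correspond one-to-one to the points of the compact convex set
\begin{equation}
\label{eq:lmi}
\bS\in\cS,\qquad \bE\le(\bI+\bG)^{-1},\qquad
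\begin{bmatrix}\bE&\bI\\ \bI&\bI+\bG+\bS\end{bmatrix}\ge\bo .
\end{equation}
For $0\le\lambda\le1$, the objective is the continuous concave function
\begin{equation}
\label{eq:concave}
C_c+\lambda C_p=\frac12\ln|\bI+\bG+\bS|+\frac{1-\lambda}2\ln|\bE|+\frac\lambda2\ln|\bI-\bG^{1/2}\bE\bG^{1/2}| .
\end{equation}
\end{prop}
\begin{proof}
The constraint $\bo\le\bB\le\bS$ is equivalent to $(\bI+\bG+\bS)^{-1}\le\bE\le(\bI+\bG)^{-1}$, which is \eqref{eq:lmi} by the Schur complement. Also $|\bI+\bB|=|\bE^{-1}-\bG|=|\bI-\bG^{1/2}\bE\bG^{1/2}|/|\bE|$, which gives \eqref{eq:concave}. Each determinant in \eqref{eq:concave} has an affine argument that is positive definite on \eqref{eq:lmi}.
\end{proof}

\section{Conclusion}

The capacity region of the Gaussian MIMO carbon copy channel with common and private messages has been determined for any number of receivers with i.i.d. or equicorrelated interferences. Two Gaussian layers are optimal. Their covariances solve a convex problem, and the private layer is confined to directions of strong interference. For other correlations the results are partial. Outside the weak- and strong-interference regimes, the weights $\lambda<\lambda_0$ are not resolved here, nor are unequal powers at finite SNR beyond the hypothesis of Theorem \ref{thm:general}. Receivers with different channel matrices are not covered.

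\section{Appendix}

\subsection{Proof of Theorem \ref{thm:main}}

We first prove achievability for every $\bO$.

\begin{lemma}
\label{lem:ach}
For any $\bO$ and any feasible $(\bS,\bB)$, all non-negative tuples satisfying \eqref{eq:region} with $\bG=g\bQ$ belong to the capacity region.
\end{lemma}
\begin{proof}
It suffices to achieve $R_0=C_c$ and $R_j=C_p$ for each fixed $j$. Indeed, time sharing over $j$ then divides $C_p$ arbitrarily among the receivers. Repeating the same data in $L$ equal shares gives $(R_0,R_p)=(C_c+C_p/L,0)$. Sending private data in the common layer gives $(0,C_c+C_p)$. Together with $(C_c,C_p)$ and the origin, these are the vertices of \eqref{eq:region}, and each is available with any division of $R_p$.

We use the following form of Costa's calculation, in which all vectors are jointly Gaussian. Let $\bx_0\sim\mathcal N(\bo,\bA)$ be independent of $(\sigma,\be)$, let $\bb$ be a linear function of $\sigma$, and let $\be$ have covariance at most $\bX>\bo$. Put
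\[
\by=\bx_0+\bb+\be,\qquad \bu=\bx_0+\bT\bb,\qquad \bT=\bA(\bA+\bX)^{-1}.
\]
The vector $\bu-\bT\by=(\bI-\bT)\bx_0-\bT\be$ has covariance at most $\bA-\bA(\bA+\bX)^{-1}\bA$. Taking differential entropies on the range of $\bA$, which contains $\bu$, we obtain
\begin{equation}
\label{eq:costa}
I(\bu;\by)-I(\bu;\sigma)=h(\bx_0)-h(\bu|\by)\ge\frac12\ln\frac{|\bA+\bX|}{|\bX|}.
\end{equation}

Let $\bx_c\sim\mathcal N(\bo,\bS-\bB)$, $\bx_p\sim\mathcal N(\bo,\bB)$ and $\bs=(\bs_1,\dots,\bs_L)$ be independent, and take $\bx=\bH^\dagger(\bx_c+\bx_p)$. Then $\bH\bx=\bx_c+\bx_p$ and $E\|\bx\|^2\le P$. A layer with zero covariance is omitted.

For the common layer, apply \eqref{eq:costa} with $\bx_0=\bx_c$, $\sigma=\bs$, $\bb=\ba$, $\be=\bd_k+\bx_p+\bz_k$ and $\bX=\bI+\bG+\bB$. This is permitted by \eqref{eq:radius}. The resulting $\bu$ does not depend on $k$, and $I(\bu;\by_k)-I(\bu;\bs)\ge C_c$ for every $k$. For the private layer, take $\bx_0=\bx_p$, $\sigma=(\bu,\bs)$, $\bb=\bx_c+\bs_j$, $\be=\bz_j$ and $\bX=\bI$. This gives an auxiliary $\bv$ with $I(\bv;\by_j)-I(\bv;\bu,\bs)\ge C_p$. The input $\bx$ is a linear function of $(\bu,\bv,\bs)$.

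The two layers are encoded in turn by the likelihood encoder \cite{SCP}. Consider a layer with auxiliary $\bu$, known sequence $\sigma^n$ and $I=I(\bu;\sigma)<\infty$. For each message, draw $K=\lceil e^{n(I+\epsilon)}\rceil$ independent codewords from $P_{\bu}^n$. Select the $i$-th one with probability proportional to $\ell_i=p(\bu^n(i)|\sigma^n)/p(\bu^n(i))$.

Compare this with an ideal experiment in which the index is uniform, the selected codeword and $\sigma^n$ are i.i.d. from $P_{\bu\sigma}$, and all other codewords are independent of them. The two joint laws have densities $\ell_i/\sum_{i'}\ell_{i'}$ and $\ell_i/K$ relative to independent codewords and $\sigma^n$. Their $L^1$ distance is therefore $E|K^{-1}\sum_i\ell_i-1|$. Truncate $\ell_i$ at $e^{n(I+\epsilon/2)}$. The discarded part has vanishing mean by the law of large numbers. The average of the retained parts has conditional variance at most $e^{-n\epsilon/2}$ given $\sigma^n$. Hence the distance tends to zero.

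Applying this to both layers, we may compute error probabilities as if $(\bu,\bv,\bs,\bx,\by_1,\dots,\by_L)$ were i.i.d. in time and all unselected codewords were independent of it. Threshold decoding of the information density then succeeds for $R_0<C_c-\epsilon$ and $R_j<C_p-\epsilon$. To meet the power constraint, scale $(\bS,\bB)$ down slightly and send zero whenever the energy exceeds $nP$, an event of vanishing probability. Fixing good codebooks and taking the closure completes the proof.
\end{proof}

For the converse, take a tuple in the capacity region. Since $\lambda_0=1/L$, Theorem \ref{thm:general}, proved below, gives
\begin{equation}
\label{eq:all}
R_0+\lambda R_p\le\Psi(\lambda)\qquad\text{for all }\lambda\in[1/L,1].
\end{equation}
The function $C_c+\lambda C_p-R_0-\lambda R_p$ is affine in $\lambda$. By Proposition \ref{prop:convex}, it is continuous and concave in $(\bS,\bE)$ on a compact convex set. The minimax theorem \cite{Sion} therefore allows $\min_\lambda$ and $\max_{(\bS,\bE)}$ to be interchanged. Thus a single feasible pair makes this function non-negative for all $\lambda\in[1/L,1]$. The two endpoints give \eqref{eq:region}. Setting $R_p=0$ gives $C=\Psi(1/L)$. \qed

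\subsection{Proof of Theorem \ref{thm:general}}

Lemma \ref{lem:ach} shows that $\Psi(\lambda)$ is attained, so only the upper bound is needed. We use the geometric Brascamp--Lieb inequality \cite{Ball,Barthe}. It states that if $c_j>0$, $\bP_j\bP_j^T=\bI$ and $\sum_jc_j\bP_j^T\bP_j=\bI$, then $\int\prod_jf_j(\bP_j\bv)^{c_j}d\bv\le1$ for all probability densities $f_j$. Let $V$ have finite second moment and finite entropy. Taking $f_j$ to be the density of $\bP_jV$ and using Gibbs' inequality gives the entropy form \cite{CCE}
\begin{equation}
\label{eq:BL}
h(V)\le\sum_jc_j\,h(\bP_jV).
\end{equation}

The next lemma resembles the entropy power inequality, but the signal may depend arbitrarily on the Gaussian vectors added to it.

\begin{lemma}
\label{lem:entropy}
Let $\bal$ be a positive probability vector and $\bD=\diag(\bal)$. Let $\bar\bGa\ge\bo$ have unit diagonal and satisfy $\bar\bGa\bal=\bo$. Let $0<\lambda<1$ satisfy
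\begin{equation}
\label{eq:cond}
(1-\lambda)\,\lambda_{\max}(\bD^{1/2}\bar\bGa\bD^{1/2})\le\lambda .
\end{equation}
Let $\delta=(\delta_k)$, with $\delta_k\in\mathbb R^N$, be zero-mean Gaussian with covariance $\bar\bGa\otimes\bI$. Let $\tau\in\mathbb R^N$ have any joint law with $\delta$ such that $E\|\tau\|^2<\infty$ and $h(\tau|\delta)>-\infty$. Then
\begin{equation}
\sum_k\alpha_k\,h\big(\sqrt\lambda\,\tau+\sqrt{1-\lambda}\,\delta_k\big)\ge\lambda h(\tau|\delta)+(1-\lambda)\frac N2\ln2\pi e .
\end{equation}
\end{lemma}
\begin{proof}
Write $\bar\Gamma_{jk}=\bv_j^T\bv_k$ with unit vectors $\bv_k$ spanning $\mathbb R^r$. Then $\sum_k\alpha_k\bv_k=\bo$. Choose coordinates in which $\sum_k\alpha_k\bv_k\bv_k^T=\diag(\kappa_1,\dots,\kappa_r)$. The $\kappa_i$ sum to one and are the non-zero eigenvalues of $\bD^{1/2}\bar\bGa\bD^{1/2}$. We have $\delta_k=\sum_iv_{ki}\xi_i$, where $\xi_1,\dots,\xi_r$ are independent standard Gaussian vectors and are linear functions of $\delta$.

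Let $\bb_k=(\sqrt\lambda,\sqrt{1-\lambda}\,\bv_k)$, a unit vector in $\mathbb R^{1+r}$, and let $\be_0,\dots,\be_r$ be the standard basis. Then
\begin{equation}
\sum_k\alpha_k\bb_k\bb_k^T+\sum_{i=1}^r\big(\lambda-(1-\lambda)\kappa_i\big)\be_i\be_i^T=\lambda\bI ,
\end{equation}
and all coefficients are non-negative by \eqref{eq:cond}. Divide by $\lambda$, take the Kronecker product with the $N\times N$ identity, and apply \eqref{eq:BL} to $V=(\tau,\xi_1,\dots,\xi_r)$. With $h_0=\frac N2\ln2\pi e$, this gives
\[
\lambda\big(h(\tau|\delta)+rh_0\big)\le\sum_k\alpha_kh\big(\sqrt\lambda\,\tau+\sqrt{1-\lambda}\,\delta_k\big)+\big(\lambda r-(1-\lambda)\big)h_0 ,
\]
which is the claim.
\end{proof}

\begin{lemma}
\label{lem:upper}
Let $\bal$, $\bar\bGa$ and $\lambda$ be as in Lemma \ref{lem:entropy}, indexed by a set $\cA$ of receivers. Suppose that $(\bs_k)_{k\in\cA}$ has the law of $(\ba_k+\bd_k)_{k\in\cA}$, where $(\ba_k)$ and $(\bd_k)$ are independent zero-mean Gaussian families and $(\bd_k)$ has covariance $\bar\bGa\otimes\bG'$. If $(\bN,\bF)$ is admissible for $\bG'$, then every tuple in the capacity region satisfies
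\begin{equation}
R_0+\lambda R_p\le U_\lambda(\bN,\bF).
\end{equation}
\end{lemma}
\begin{proof}
Consider a sequence of codes with vanishing error probability. Below, a Gaussian vector is split into independent summands by drawing them from their conditional law given the sum, with fresh randomness at each time. This does not affect the code. First split $\bs_k=\ba_k+\bd_k$, $k\in\cA$, in this way.

Each decoder's error probability depends only on the marginal law of its own noise. We may therefore take $\bz_k=\bz+\be_k$ with a common $\bz\sim\mathcal N(\bo,\bN)$. Here $(\be_k)_{k\in\cA}$ is Gaussian with covariance $\bar\bGa\otimes(\bI-\bN)$, and $\be_k\sim\mathcal N(\bo,\bI-\bN)$ for $k\notin\cA$. These components are independent of each other and of everything known to the encoder.

The family $(\bd_k+\be_k)_{k\in\cA}$ has covariance $\bar\bGa\otimes(\bI+\bG'-\bN)$. By admissibility it splits into independent families $\bd'$ and $\bd''$, where $\bd'$ has covariance $\bar\bGa\otimes(1-\lambda)\bF$. Reveal $J=((\ba_k)_{k\in\cA},\bd'')$ to the receivers. Receiver $k\in\cA$ is left with
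\begin{equation}
\by_k'=\bt+\bd_k',\qquad \bt=\bH\bx+\bz .
\end{equation}
The messages, $J$ and $\bd'$ are mutually independent. In entropies and mutual informations below, each vector stands for its whole length-$n$ sequence. Fano's inequality gives
\begin{equation}
\label{eq:fano0}
nR_0\le\sum_{k\in\cA}\alpha_k\big[h(\by_k')-h(\by_k'|w_0,J)\big]+o(n).
\end{equation}

Let $\bS'\in\cS$ be the time-averaged second moment of $\bH\bx$. Since $\sum_k\alpha_k\bd_k'=\bo$, the cross terms between $\bt$ and $\bd_k'$ cancel when averaged over $k$, however $\bx$ depends on the interference. The maximum-entropy bound and concavity of $\ln|\cdot|$ give
\begin{equation}
\label{eq:maxent}
\frac1n\sum_k\alpha_kh(\by_k')\le\frac m2\ln2\pi e+\frac12\ln|\bS'+\bN+(1-\lambda)\bF| .
\end{equation}

Let $\Theta$ collect $J$, $\bd'$ and all $\bs_k,\be_k$, $k=1,\dots,L$. It is independent of the messages, and $(\bt,\Theta)$ determines all $L$ outputs. Also, $\bz$ is independent of the messages, $\Theta$ and $\bx$ jointly. Fano's inequality now gives
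\begin{equation}
\label{eq:fanop}
\begin{aligned}
nR_p&\le I(w_1,\dots,w_L;\bt\,|\,w_0,\Theta)+o(n)\\
&\le h(\bt|w_0,J,\bd')-\frac n2\ln|2\pi e\bN|+o(n).
\end{aligned}
\end{equation}

Conditioning on $(w_0,J)$ leaves the law of $\bd'$ unchanged. For almost every value of $(w_0,J)$, apply Lemma \ref{lem:entropy} in dimension $N=mn$ with
\[
\tau=(\lambda\bF)^{-1/2}\bt,\qquad \delta_k=((1-\lambda)\bF)^{-1/2}\bd_k',
\]
where the matrices act at each time. The conditional entropy of $\tau$ is bounded below because $\bt$ contains the independent noise $\bz$. Since $\sqrt\lambda\,\tau+\sqrt{1-\lambda}\,\delta_k=\bF^{-1/2}\by_k'$, averaging over $(w_0,J)$ and using \eqref{eq:fanop} yields
\begin{equation}
\label{eq:lower}
\begin{aligned}
\frac1n\sum_k\alpha_kh(\by_k'|w_0,J)
&\ge\frac12\ln|\bF|+\lambda\Big[\frac1nh(\bt|w_0,J,\bd')-\frac12\ln|\lambda\bF|\Big]+(1-\lambda)\frac m2\ln2\pi e\\
&\ge\frac m2\ln2\pi e+\frac{1-\lambda}2\ln|\bF|+\frac\lambda2\ln|\bN/\lambda|+\lambda R_p-o(1).
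\end{aligned}
\end{equation}
Substitute \eqref{eq:maxent} and \eqref{eq:lower} into \eqref{eq:fano0} and let $n\to\infty$.
\end{proof}

We now prove the theorem. On $\cA$, both $\Omega_{kk}$ and $\Omega_{kk}-2(\bO\bal)_k$ are constant. Hence $(\bO\bal)_k=\bal^T\bO\bal$ there, and
\[
E\{\bd_k\ba^T\}=\big((\bO\bal)_k-\bal^T\bO\bal\big)\bQ=\bo,\qquad k\in\cA .
\]
So $\ba$ is independent of $(\bd_k)_{k\in\cA}$. Let $\bar\bGa$ be the restriction of $\bGa/g$ to $\cA$. It has unit diagonal by \eqref{eq:radius}, and \eqref{eq:cond} reduces to $\lambda\ge\lambda_0$. Lemma \ref{lem:upper} therefore applies with $\ba_k=\ba$ and $\bG'=\bG$ for $\lambda_0\le\lambda<1$. If $\bH$ has full row rank, Proposition \ref{prop:kkt} supplies an admissible pair with $U_\lambda=\Psi(\lambda)$, which proves the bound.

For general $\bH$, consider $\bH_\epsilon=[\bH\ \ \epsilon\bI]$. It has full row rank, and its capacity region contains that of $\bH$ because the extra antennas may be left unused. Thus $R_0+\lambda R_p\le\Psi_\epsilon(\lambda)$, where $\Psi_\epsilon$ is \eqref{eq:psi} for $\bH_\epsilon$. As $\epsilon\to0$, the optimal pairs for $\bH_\epsilon$ stay bounded and all their limit points are feasible for $\bH$. Hence $\limsup\Psi_\epsilon(\lambda)\le\Psi(\lambda)$. The case $\lambda=1$ follows from the continuity of $\Psi$. \qed

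\subsection{Proof of Proposition \ref{prop:kkt}}

An optimal pair maximizes the linearization of $2(C_c+\lambda C_p)$ at that pair over the convex feasible set. If $\bH$ has full row rank, then $\cS$ contains some $\bS'>\bo$, and $(\bS',\bS'/2)$ satisfies $\bB\ge\bo$ and $\bS-\bB\ge\bo$ strictly. By Slater's theorem, the linearized problem has multipliers $\bM_1,\bM_2\ge\bo$ for these two constraints. Stationarity in $\bB$, complementary slackness and optimality in $\bS\in\cS$ are \eqref{eq:kkt1}, \eqref{eq:kkt2} and \eqref{eq:kkt3}, respectively.

For the converse we need an identity familiar from \cite{WSS}.

\begin{lemma}
\label{lem:id}
Let $\bX>\bo$, $\bM\ge\bo$ and $\bDe\ge\bo$, with $\bM\bDe=\bo$. Then $\tilde\bX=(\bX^{-1}+\bM)^{-1}$ satisfies
\begin{equation}
(\tilde\bX+\bDe)^{-1}=(\bX+\bDe)^{-1}+\bM,\qquad
\frac{|\tilde\bX+\bDe|}{|\tilde\bX|}=\frac{|\bX+\bDe|}{|\bX|}.
\end{equation}
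\end{lemma}
\begin{proof}
We have $\tilde\bX+\bDe=\tilde\bX(\bI+\bX^{-1}\bDe)$, which gives the second identity. Its inverse is $(\bI+\bX^{-1}\bDe)^{-1}(\bX^{-1}+\bM)$. The first identity follows because $(\bI+\bX^{-1}\bDe)\bM=\bM$.
\end{proof}

Suppose that \eqref{eq:kkt1}--\eqref{eq:kkt3} hold, and define $\bN$ and $\bF$ by \eqref{eq:NF}. Clearly $\bo<\bN\le\bI$ and $\bF>\bo$. Lemma \ref{lem:id} with $(\bX,\bM,\bDe)=(\bI,\bM_1/\lambda,\bB)$, together with \eqref{eq:kkt1}, gives
\begin{equation}
\label{eq:F}
\frac{|\lambda\bF|}{|\bN|}=|\bI+\bB|,\qquad
\bF^{-1}=\lambda(\bI+\bB)^{-1}+\bM_1=(\bI+\bG+\bB)^{-1}+\bM_2 .
\end{equation}
Since $\bM_2\ge\bo$, we get $\bN+(1-\lambda)\bF=\bF-\bB\le\bI+\bG$. The pair is therefore admissible.

Next, Lemma \ref{lem:id} with $(\bX,\bM,\bDe)=(\bI+\bG+\bB,\bM_2,\bS-\bB)$ gives
\begin{equation}
\label{eq:F2}
(\bS+\bF-\bB)^{-1}=(\bI+\bG+\bS)^{-1}+\bM_2,\qquad
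\frac12\ln\frac{|\bS+\bF-\bB|}{|\bF|}=C_c(\bS,\bB).
\end{equation}
By the first identity and \eqref{eq:kkt3}, $\bS$ maximizes the concave function $\ln|\bS'+\bF-\bB|$ over $\bS'\in\cS$. Substituting \eqref{eq:F} and \eqref{eq:F2} into \eqref{eq:U} gives
\begin{equation}
\label{eq:match}
U_\lambda(\bN,\bF)=C_c(\bS,\bB)+\lambda C_p(\bB).
\end{equation}

It remains to show that no feasible $(\bS',\bB')$ does better. Put $\bN'=\bN+(1-\lambda)\bF$. For $\bDe\ge\bo$, the ratio $|\bX+\bDe|/|\bX|$ is non-increasing in $\bX>\bo$. Admissibility therefore gives
\[
C_c(\bS',\bB')+\lambda C_p(\bB')\le\frac12\ln\frac{|\bS'+\bN'|}{|\bB'+\bN'|}+\frac\lambda2\ln\frac{|\bB'+\bN|}{|\bN|}.
\]
By concavity, $\ln|\bB'+\bN'|\ge\lambda\ln|(\bB'+\bN)/\lambda|+(1-\lambda)\ln|\bF|$. The right-hand side above is thus at most $U_\lambda(\bN,\bF)$. With \eqref{eq:match}, this proves global optimality and $U_\lambda(\bN,\bF)=\Psi(\lambda)$. \qed

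\subsection{Proof of Corollary \ref{cor:mimo}}

Since $\bH$ has full row rank, $\cS=\{\bS\ge\bo:\tr(\bW^{-1}\bS)\le P\}$. We have $\tr(\bW^{-1}\bS^*)=P$, and $P\ge P_0$ is equivalent to $\bS^*\ge\bB^*$. The pair is therefore feasible.

Take $\lambda=1/L$, $\bM_2=\bo$ and $\bM_1=(\bI+\bG+\bB^*)^{-1}-\lambda(\bI+\bB^*)^{-1}$. In an eigenbasis of $\bQ$, the matrix $\bM_1$ is diagonal. Its $i$-th entry is zero if $q_i>L$, and is $(1+(1-1/L)q_i)^{-1}-1/L\ge0$ otherwise. So \eqref{eq:kkt1} and \eqref{eq:kkt2} hold. Condition \eqref{eq:kkt3} holds because $(\bI+\bG+\bS^*)^{-1}=\bW^{-1}/\nu$. By Proposition \ref{prop:kkt} the pair is optimal, and evaluating $C_c+C_p/L$ gives \eqref{eq:mimo}. \qed

\subsection{Proof of Corollary \ref{cor:weak}}

We have $\lambda_0\bG-(1-\lambda_0)\bI=(1-\lambda_0)(\gamma\bQ-\bI)\le\bo$. By Proposition \ref{prop:rank}, the optimal $\bB$ at $\lambda_0$ is zero, so $\Psi(\lambda_0)$ equals the right-hand side of \eqref{eq:weak}. Since $\Psi$ is non-decreasing and $\bB=\bo$ is always feasible, $\Psi$ is constant on $[0,\lambda_0]$. For $\lambda\le\lambda_0$, Theorem \ref{thm:general} gives
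\[
R_0+\lambda R_p\le R_0+\lambda_0R_p\le\Psi(\lambda_0)=\Psi(\lambda).
\]
Hence \eqref{eq:all} holds, and the proof of Theorem \ref{thm:main} gives the region. Taking $\lambda=0$ and using Lemma \ref{lem:ach} gives \eqref{eq:weak}. \qed

\subsection{Proof of Corollary \ref{cor:strong}}

Achievability is Lemma \ref{lem:ach} with $\bS=\bB=\bS_0$. For the converse, use Lemma \ref{lem:upper} with all $L$ receivers, uniform weights, $\lambda=1/L$ and
\[
\bar\bGa=\frac{L}{L-1}\Big(\bI-\frac{\one\one^T}{L}\Big),\quad
\bG'=\omega\frac{L-1}{L}\bQ,\quad \bN=\bI,\quad \bF=L(\bI+\bS_0).
\]
Condition \eqref{eq:cond} holds with equality. The first inequality in \eqref{eq:strong} provides the required decomposition of the interferences, and the second gives admissibility. At $\bS'=\bS_0$, the matrix $\bS'+\bN+(1-\lambda)\bF$ equals $\bF$. The gradient of its log-determinant there is a positive multiple of $(\bI+\bS_0)^{-1}$, so $\bS_0$ attains the maximum in \eqref{eq:U}. Therefore $U_\lambda(\bN,\bF)=C_0/L$. \qed

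\subsection{Proof of Corollary \ref{cor:high}}

The lower bound is Lemma \ref{lem:ach}. For the upper bound, write $\by_k=\bH\bx'+\bd_k+\bz_k$ with $\bx'=\bx+\bH^\dagger\ba$. The power of $\bx'$ is at most $P'=(\sqrt P+\sqrt{P_a})^2$. An encoder that knows $(\bd_k)$ can draw $\ba$ from its conditional law. Every code thus gives a code of power $P'$, with the same rates and error probabilities, for the channel with $\bO$ replaced by $\bGa$.

The function maximized by $\bal$ depends only on the differences $\bs_j-\bs_k$. The new channel therefore has the same $\bal$, $g$ and $\lambda_0$, and by \eqref{eq:radius} it satisfies the hypothesis of Theorem \ref{thm:general}. Hence $R_0+\lambda R_p$ is at most the value of \eqref{eq:psi} at power $P'$. Multiplying an optimal pair for $P'$ by $P/P'$ makes it feasible for $P$ and lowers each of $C_c$ and $C_p$ by at most $\frac m2\ln(P'/P)$. The total loss is at most $m\ln(P'/P)$, which is the stated bound. \qed

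\end{document}
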